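\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\renewcommand{\theTh}{\thesection.\Alph{Th}}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tc}{\mathcal T\mathbb C}
\newcommand{\cplus}{\mathbin{\smallsmile}}

\begin{document}
\title[Balanced lists and dequantization]{The complex tropical hyperfield.
Balanced lists and dequantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Viro proved that the complex numbers with tropical addition form a hyperfield,
and that this hyperfield is a dequantization of the field $\C$.
We give short elementary proofs of both statements. They rest on one symmetric
description of the tropical addition: $c$ belongs to the tropical sum of $a$
and $b$ iff $0$ lies in the convex hull of those of $a,b,-c$ which have the
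greatest absolute value. The same proofs serve for real numbers and quaternions.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

\subsection{Easy to state, long to check}\label{s1.1}
In \cite{V1} (see also \cite{V2}) Viro introduced a multivalued addition of
complex numbers. Depending on the summands, the sum is a point, an arc or a
disk. His main result has two parts. First, this addition and the usual
multiplication make $\C$ into a hyperfield $\tc$. Second, the new addition is a
limit of the usual one, so that $\tc$ is a dequantization of $\C$.

The proofs in \cite{V1} follow the division into points, arcs and disks.
Associativity is checked in eight cases (Appendix~1). In the dequantization
theorem (Section~9.3) one inclusion takes three separate constructions, and the
other takes four lemmas.

This division disappears if the sum is moved to the same side of the equation
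as the summands. The relation between $a$, $b$ and $-c$ is then symmetric, and
it says that the largest of these numbers satisfy a linear relation with
non-negative coefficients. We call such lists of numbers \emph{balanced}.

\subsection{Results}\label{s1.2}
We reprove both parts of Viro's result, as Theorems \ref{th-hyperfield} and
\ref{th-deq}. Associativity comes from substituting one linear relation into
another. For dequantization, the equation of the deformed addition is itself
read as a linear relation with non-negative coefficients. Passing to the limit
in the coefficients gives one inclusion, and a single formula gives the other.

No result of \cite{V1}, or of any other paper, is used in the proofs. They also
give Viro's description of sums of several numbers, and the real and
quaternionic versions of both theorems.

\subsection{Organization of the paper}\label{s1.3}
Section \ref{s2} introduces balanced lists and proves that $\tc$ is a
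hyperfield. Section \ref{s3} proves the dequantization theorem, and needs from
Section \ref{s2} only the definitions and Lemma \ref{lem-sum}.
Section \ref{s4} contains the by-products and a discussion of earlier work.

\section{Tropical addition and balanced lists}\label{s2}

\subsection{Definition}\label{s2.1}
For $a,b\in\C$, Viro's \emph{tropical sum} $a\cplus b$ is the following subset
of $\C$:
\begin{itemize}
\item $\{a\}$ if $|a|>|b|$, and $\{b\}$ if $|a|<|b|$;
\item the shorter closed arc from $a$ to $b$ on the circle $|z|=|a|$, if
$|a|=|b|$ and $a+b\ne0$;
\item the disk $|z|\le|a|$, if $a+b=0$.
\end{itemize}
The operation extends to sets by taking unions. For instance,
$(a\cplus b)\cplus c$ is the union of the sets $e\cplus c$ over all
$e\in a\cplus b$.

\subsection{Balanced lists}\label{s2.2}
A \emph{list} is a non-empty finite sequence $(z_1,\dots,z_n)$ of complex
numbers. Its \emph{radius} is $r=\max_i|z_i|$, and the terms with $|z_i|=r$ are
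\emph{dominant}. The list is \emph{balanced} if the convex hull of its dominant
terms contains $0$. Equivalently, it admits a \emph{relation}, by which we
always mean an equality
$$\lambda_1z_1+\dots+\lambda_nz_n=0$$
in which the $\lambda_i$ are non-negative, not all zero, and vanish for the
non-dominant terms. The order of the terms plays no role.
We write $(A,B)$ for the concatenation of lists $A$ and $B$.

\begin{lem}\label{lem-sum}
Let $A$ be a list of radius $r$, and let $P$ be the convex hull of its dominant
terms. The set of all $c$ such that $(A,-c)$ is balanced is the disk $|c|\le r$
if $0\in P$, and the radial projection $\{rp/|p| : p\in P\}$ if $0\notin P$.
In particular,
\begin{equation}\label{eq-key}
c\in a\cplus b\iff (a,b,-c)\text{ is balanced.}
\end{equation}
\end{lem}

\begin{proof}
If $|c|>r$, the only dominant term of $(A,-c)$ is $-c\ne0$, so the list is not
balanced. Let $|c|\le r$. If $0\in P$, the list is balanced. If $0\notin P$, it
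is balanced iff $-c$ is dominant and $0$ lies on a segment joining $-c$ to some
$p\in P$, that is, iff $c=rp/|p|$ for some $p\in P$.

For $A=(a,b)$, the set $P$ is the dominant summand if $|a|\ne|b|$, and the
chord $[a,b]$ if $|a|=|b|$. The chord contains $0$ iff $a+b=0$, and otherwise it
projects onto the shorter arc. This gives \eqref{eq-key}.
\end{proof}

\subsection{Associativity}\label{s2.3}

\begin{lem}\label{lem-split}
A list $(A,B)$ is balanced iff there is $e\in\C$ such that both $(A,-e)$ and
$(e,B)$ are balanced.
\end{lem}

\begin{proof}
The statement is symmetric in $A$ and $B$ (replace $e$ by $-e$). Let $r$ be the
radius of $(A,B)$. If $r=0$, both conditions hold, so let $r>0$.

Suppose $(A,B)$ has a relation. Write it as $s+t=0$, where $s$ collects the
terms from $A$ and $t$ those from $B$. If $s\ne0$, put $\mu=|s|/r$ and
$e=s/\mu$. Then $|e|=r$, and $s+\mu(-e)=0$ and $\mu e+t=0$ are the required
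relations. If $s=t=0$, we may assume by symmetry that $s$ has a non-zero
coefficient. Take for $-e$ a dominant term of $B$. Then $s=0$ is a relation for
$(A,-e)$, and $e+(-e)=0$ is a relation for $(e,B)$.

Conversely, suppose $(A,-e)$ and $(e,B)$ are balanced. We may assume that $A$
has radius $r$. Then $|e|\le r$ by Lemma \ref{lem-sum}, so a relation for
$(A,-e)$ reads $s=\mu e$, where $\mu\ge0$ and $s$ is a non-negative combination
of terms of $A$ of absolute value $r$. If $\mu=0$, this is a relation for
$(A,B)$. If $\mu>0$, then $|e|=r$, so $(e,B)$ has radius $r$ as well.
Substitute $e=s/\mu$ into a relation for $(e,B)$. Since $s\ne0$, the
coefficients do not all vanish, and we get a relation for $(A,B)$.
\end{proof}

\begin{Th}\label{th-assoc}
For all $a,b,c\in\C$ we have $(a\cplus b)\cplus c=a\cplus(b\cplus c)$.
\end{Th}

\begin{proof}
By \eqref{eq-key}, $d\in(a\cplus b)\cplus c$ iff $(a,b,-e)$ and $(e,c,-d)$ are
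balanced for some $e$. By Lemma \ref{lem-split}, this holds iff $(a,b,c,-d)$ is
balanced. The last condition is symmetric in $a,b,c$. Since $\cplus$ is
commutative, $(a\cplus b)\cplus c=(b\cplus c)\cplus a=a\cplus(b\cplus c)$.
\end{proof}

\subsection{The remaining axioms}\label{s2.4}
A set with a multivalued addition $\cplus$ (with non-empty values) and a
single-valued multiplication is a \emph{hyperfield} if
\begin{enumerate}
\item the addition is commutative and associative;
\item there is an element $0$ with $a\cplus0=\{a\}$ for all $a$;
\item each $a$ has a unique opposite $-a$ with $0\in a\cplus(-a)$;
\item $c\in a\cplus b$ iff $-c\in(-a)\cplus(-b)$;
\item the non-zero elements form a commutative group under multiplication, and
$0a=a0=0$;
\item $z(a\cplus b)=za\cplus zb$.
\end{enumerate}

\begin{Th}[Viro]\label{th-hyperfield}
$\tc=(\C,\cplus,\cdot)$ is a hyperfield.
\end{Th}

\begin{proof}
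Associativity is Theorem \ref{th-assoc}. Commutativity, (2), (3) and (5) are
read off from the definitions. Multiplication by $z\ne0$ takes balanced lists to
balanced lists and is invertible, so \eqref{eq-key} gives (6) for $z\ne0$.
For $z=0$ both sides are $\{0\}$. Finally, (4) follows from (6) with $z=-1$.
\end{proof}

\section{Dequantization}\label{s3}

\subsection{The deformation of $\C$}\label{s3.1}
For $h>0$ define $S_h\colon\C\to\C$ by $S_h(0)=0$ and
$S_h(z)=|z|^{1/h}z/|z|$ for $z\ne0$. This is an odd multiplicative bijection,
and $S_h^{-1}(w)=|w|^hw/|w|$ for $w\ne0$. Put
$$a+_hb=S_h^{-1}\bigl(S_h(a)+S_h(b)\bigr).$$
Then $(\C,+_h,\cdot)$ is a field isomorphic to $\C$. Let
$$\Gamma=\{(a,b,a+_hb,h) : a,b\in\C,\ h>0\}\subset\C^3\times[0,\infty).$$

\begin{Th}[Viro]\label{th-deq}
A point $(a,b,c,0)$ lies in the closure of $\Gamma$ iff $c\in a\cplus b$.
\end{Th}

The equation $c=a+_hb$ can be written as
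\begin{equation}\label{eq-zero}
S_h(a)+S_h(b)+S_h(-c)=0.
\end{equation}
In view of \eqref{eq-key}, Theorem \ref{th-deq} therefore says that the limits
of solutions $(a,b,-c)$ of \eqref{eq-zero}, as $h\to0$, are exactly the balanced
triples. This is the case $n=3$ of the next two lemmas.

\subsection{Limits of zero sums are balanced}\label{s3.2}

\begin{lem}\label{lem-upper}
Let $h_k>0$, and suppose that $h_k\to0$ and $z_{i,k}\to z_i$ as $k\to\infty$,
for $i=1,\dots,n$. If $\sum_iS_{h_k}(z_{i,k})=0$ for every $k$, then
$(z_1,\dots,z_n)$ is balanced.
\end{lem}

\begin{proof}
Let $r=\max_i|z_i|$ and $r_k=\max_i|z_{i,k}|$, so that $r_k\to r$. A list of
zeros is balanced, so assume $r>0$. For large $k$ we have $r_k>0$ and $h_k<1$.
Dividing the given equation by $r_k^{1/h_k-1}$, we obtain
$$\sum_i\lambda_{i,k}\,z_{i,k}=0,\qquad\text{where}\quad
\lambda_{i,k}=\left(\frac{|z_{i,k}|}{r_k}\right)^{1/h_k-1}.$$
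The coefficients lie in $[0,1]$, and $\max_i\lambda_{i,k}=1$. Along a
subsequence they converge to numbers $\lambda_i\ge0$ with $\max_i\lambda_i=1$
and $\sum_i\lambda_iz_i=0$. If $|z_i|<r$, the base of the power defining
$\lambda_{i,k}$ tends to $|z_i|/r<1$ and the exponent tends to $+\infty$, so
$\lambda_i=0$. Thus $\sum_i\lambda_iz_i=0$ is a relation.
\end{proof}

\subsection{Balanced lists are limits of zero sums}\label{s3.3}

\begin{lem}\label{lem-lower}
If $(z_1,\dots,z_n)$ is balanced, there are numbers $z_i(h)$, defined for all
$h>0$, such that $\sum_iS_h(z_i(h))=0$ and $z_i(h)\to z_i$ as $h\to0$.
\end{lem}

\begin{proof}
For a list of zeros take $z_i(h)=0$. Otherwise rescale the list to radius $1$;
this is allowed because $S_h(tz)=t^{1/h}S_h(z)$ for $t>0$. Choose a relation
$\sum_i\lambda_iz_i=0$, numbered so that $\lambda_1>0$. Then $|z_1|=1$. Put
$$z_i(h)=(\lambda_i+h)^h\,z_i\qquad\text{for }i\ge2.$$
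Then $z_i(h)\to z_i$, even if $\lambda_i=0$, because $h^h\to1$. Moreover,
$$S_h(z_i(h))=(\lambda_i+h)\,S_h(z_i)\to\lambda_iz_i.$$
Indeed, either $|z_i|=1$ and $S_h(z_i)=z_i$, or $|z_i|<1$, in which case
$S_h(z_i)\to0$ and $\lambda_i=0$. Hence
$$w_h:=-\sum_{i\ge2}S_h(z_i(h))\ \to\ -\sum_{i\ge2}\lambda_iz_i
=\lambda_1z_1\ne0.$$
Put $z_1(h)=S_h^{-1}(w_h)$. Then the required equation holds, and for small $h$
we have $z_1(h)=|w_h|^h\,w_h/|w_h|$, which tends to $z_1$.
\end{proof}

This completes the proof of Theorem \ref{th-deq}.

\section{Complements}\label{s4}

\subsection{Sums of several numbers}\label{s4.1}

\begin{cor}\label{cor-several}
For $n\ge2$ and $a_1,\dots,a_n,c\in\C$ the following are equivalent:
\begin{enumerate}
\item $c\in a_1\cplus\dots\cplus a_n$;
\item $(a_1,\dots,a_n,-c)$ is balanced;
\item there are $a_i(h)\to a_i$ with $a_1(h)+_h\dots+_ha_n(h)\to c$ as $h\to0$.
\end{enumerate}
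\end{cor}

\begin{proof}
The equivalence of (1) and (2) follows from \eqref{eq-key} by induction on $n$:
apply Lemma \ref{lem-split} to $A=(a_1,\dots,a_{n-1})$ and $B=(a_n,-c)$.
The equivalence of (2) and (3) follows from Lemmas \ref{lem-upper} and
\ref{lem-lower}.
\end{proof}

By Lemma \ref{lem-sum}, the sum is therefore a disk if the convex hull of the
dominant summands contains $0$, and the radial projection of this hull
otherwise. This is the description obtained by a separate induction in
\cite[Section 6.6 and Appendix 2]{V1}.

\subsection{Real numbers, quaternions and normed spaces}\label{s4.2}
The four lemmas use nothing about $\C$ except that it is a real normed space.
In any such space, define $a\cplus b$ by \eqref{eq-key} and $S_h$ by the same
formula as above. Lemma \ref{lem-sum} shows that this is the addition of
\cite[Section 7.2]{V1} for $\R$, and of \cite[Appendix 3]{V1} for quaternions
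and normed spaces. Theorems \ref{th-assoc} and \ref{th-deq} hold there with the
same proofs. The proof of Theorem \ref{th-hyperfield} then shows that $\R$
becomes a hyperfield and the quaternions a skew hyperfield, and each is a
dequantization of the corresponding classical structure.

\subsection{Remarks on the history of the arguments}\label{s4.3}
The closest earlier work is \cite{V1} itself. Viro proves in Section~6.6 that a
tropical sum contains $0$ iff the convex hull of its dominant summands does.
There this criterion comes after associativity, and it is not used for
dequantization. Here it is the starting point for both. Rescaling summands by
factors $\lambda^h$, and solving the equation for one summand, also occur in
\cite[Section 9.3]{V1}, for arcs and for disks respectively. The factor
$(\lambda+h)^h$ in Lemma \ref{lem-lower} lets one construction cover points,
arcs with their endpoints, and disks.

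Describing an addition by its zero sums is the point of view of Baker and Bowler
\cite{BB}. The substitution in Lemma \ref{lem-split} is the usual elimination
step for positive linear dependences. The normalized coefficients in
Lemma \ref{lem-upper} come from the familiar device of dividing by the largest
term, which also underlies the Litvinov--Maslov dequantization \cite{LM}.

Another route to associativity goes through the wedge sums of Bowler and Su
\cite[Section 3]{BS}, since $\tc$ is a tropical extension of the tropical phase
hyperfield \cite[Section 2]{MS}. It disposes of summands of different absolute
values by a case analysis, and takes the associativity of the tropical phase
hyperfield as an input. In the real case, Connes and Consani
\cite[Sections 2 and 3]{CC} explain associativity by a lifting property of the
converging graphs, and present the hyperfield as a quotient of a field.
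Anderson and Davis \cite[Section 2.2]{AD} review the complex dequantization
theorem with a reference to \cite{V1}. We are not aware of an earlier proof of
that theorem other than Viro's.

\begin{thebibliography}{9}

\bibitem{AD} L.~Anderson and J.~F.~Davis, \emph{Hyperfield Grassmannians},
arXiv:1710.00016.

\bibitem{BB} M.~Baker and N.~Bowler, \emph{Matroids over partial
hyperstructures}, Adv. Math. 343 (2019), 821--863.

\bibitem{BS} N.~Bowler and T.~Su, \emph{Classification of doubly distributive
skew hyperfields and stringent hypergroups}, arXiv:2003.03751.

\bibitem{CC} A.~Connes and C.~Consani, \emph{Universal thickening of the field
of real numbers}, arXiv:1202.4377.

\bibitem{LM} G.~L.~Litvinov and V.~P.~Maslov, \emph{Correspondence principle for
idempotent calculus and some computer applications}, in: Idempotency,
Cambridge University Press, 1998, 420--443.

\bibitem{MS} J.~Maxwell and B.~Smith, \emph{Geometry of tropical extensions of
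hyperfields}, arXiv:2309.17302.

\bibitem{V1} O.~Viro, \emph{Hyperfields for tropical geometry I. Hyperfields and
dequantization}, arXiv:1006.3034.

\bibitem{V2} O.~Viro, \emph{On basic concepts of tropical geometry},
Proc. Steklov Inst. Math. 273 (2011), 252--282.

\end{thebibliography}
\end{document}
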